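\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[top=2.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\title{On the Spectrum of Stochastic Adding Machines:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Caprio, Messaoudi, Tsokanos and Valle showed that the spectrum of a stochastic adding machine, acting on the continuous functions on a Cantor group, is either a non-autonomous filled Julia set or the boundary of that set. We give a short, self-contained proof of their theorem. The proof also determines the point spectrum without their assumption that the bases are bounded.
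\end{abstract}

\section{Introduction}

Let $(f_r)_{r\ge1}$ be a sequence of non-constant complex polynomials, and write $\tilde f_r=f_r\circ\cdots\circ f_1$. The \emph{non-autonomous filled Julia set} of the sequence is
\[
\E:=\bigl\{\lambda\in\C:\ \sup_{r\ge 1}|\tilde f_r(\lambda)|<\infty\bigr\}.
\]
When all the $f_r$ are equal, this is the usual filled Julia set \cite{Milnor}.

Such sets occur as spectra of Markov operators. Killeen and Taylor \cite{KT} considered a binary counter whose carries may fail at random, and found that its spectrum on $\ell^\infty(\Z_+)$ is the filled Julia set of a quadratic polynomial. El Abdalaoui and Messaoudi \cite{AM} treated other sequence spaces. Messaoudi, Sester and Valle \cite{MSV} let the probability of failure depend on the digit, and Messaoudi and Valle \cite{MV} let the base vary as well.

\medskip

The machine of \cite{MV} is specified by bases and success probabilities
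\begin{equation}\label{eq:data}
\overline d=(d_r)_{r\ge1},\quad d_r\in\{2,3,\dots\},
\qquad\qquad
\overline p=(p_r)_{r\ge1},\quad p_r\in(0,1].
\end{equation}
It extends to a Markov chain on the compact group $\Z_{\overline d}=\prod_{r\ge1}\{0,\dots,d_r-1\}$, in which addition is performed with carries. Let $S$ be the transition operator of this chain on the space $\CC(\Z_{\overline d})$ of continuous complex functions with the supremum norm. Its formula is given in Section~\ref{sec:def}. From now on $\E$ refers to the polynomials $f_r$ below, and $\Lambda$ is the set of points whose orbit reaches their common fixed point $1$:
\[
f_r(z):=\Bigl(\frac{z-(1-p_r)}{p_r}\Bigr)^{d_r},
\qquad
\Lambda:=\bigcup_{r\ge1}\tilde f_r^{-1}\{1\}.
\]

\begin{theorem}\label{thm:main}
For all sequences $\overline d$ and $\overline p$ as in \eqref{eq:data},
\[
\sigma(S)=\sigma_{ap}(S)=
\begin{cases}
\E & \text{if } \prod_{r\ge1}p_r=0,\\[2pt]
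\partial\E & \text{if } \prod_{r\ge1}p_r>0,
\end{cases}
\qquad\text{and}\qquad
\partial\E=\overline{\Lambda}.
\]
Moreover, $\sigma_{pt}(S)=\Lambda$.
\end{theorem}

This is the main theorem of Caprio, Messaoudi, Tsokanos and Valle \cite[Theorem 1.1]{CMTV}, except that they assert $\sigma_{pt}(S)=\Lambda$ only for bounded $\overline d$. Their written proof of the case $\prod p_r>0$ also assumes that $\overline d$ is bounded. No such assumption is made here.

\medskip

The hardest step in \cite{CMTV} is to exclude the interior of $\E$ from the spectrum when $\prod p_r>0$. It is carried out there in four parts, which show that every interior orbit tends to $0$ by following the arguments of the iterates on each component. Our main observation is that the behaviour of interior orbits need not be determined. The orbit of a spectral point approaches the unit circle, where the maps $f_r$ expand, and Cauchy's estimate forbids such expansion at an interior point (Lemma~\ref{lem:expand}). This adapts the classical proof that repelling cycles lie in the Julia set \cite{Milnor}.

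The remaining steps shorten arguments from earlier work. The block form \eqref{eq:block} of $S$ and its use with the spectral mapping theorem come from \cite[Lemma 3.5]{MSV}. The escape criterion and the product formula for eigenvectors are in \cite{MSV,MV}. The truncated products \eqref{eq:vt}, the bound \eqref{eq:annulus}, and the idea of applying Montel's theorem to roots of unity are in \cite{CMTV}. We read all the eigenvector computations off the block form, obtain \eqref{eq:annulus} from a Neumann series, and normalize the roots of unity so that no cases on the divisibility of the $d_r$ arise. No result of these papers is assumed.

\medskip

Section~\ref{sec:def} defines the operator and derives its block form. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Definition of the Stochastic Adding Machine}\label{sec:def}

For $x=(a_1,a_2,\dots)\in\Z_{\overline d}$, let $s_x\in\{1,2,\dots,\infty\}$ be the first index $r$ with $a_r\ne d_r-1$. Let $T_sx$ be $x$ with its first $s$ digits replaced by $0$, so that $T_0x=x$. To form $x+1$, one resets the digits before position $s_x$ to $0$ and increases the digit in position $s_x$ by one; if $s_x=\infty$, then $x+1=0$. The map $x\mapsto x+1$ is a homeomorphism of $\Z_{\overline d}$.

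The stochastic machine performs the $r$-th of these digit changes with probability $p_r$ and halts at the first failure. Put $\pi_0=1$ and $\pi_s=\prod_{r\le s}p_r$ for $1\le s\le\infty$. The transition operator, denoted by $\tilde S_{\overline d,\overline p}$ in \cite{CMTV}, is
\begin{equation}\label{eq:S}
(Sg)(x)=\pi_{s_x}\,g(x+1)+\sum_{0\le s<s_x}(\pi_s-\pi_{s+1})\,g(T_sx).
\end{equation}
The coefficients are non-negative and add up to $1$. Hence $S\one=\one$ and $\|Sg\|\le\|g\|$ for every bounded function $g$.

\medskip

Let $X_r=\prod_{s\ge r}\{0,\dots,d_s-1\}$, and let $S_r$ be the operator \eqref{eq:S} on $X_r$ built from $(d_s)_{s\ge r}$ and $(p_s)_{s\ge r}$. Thus $S_1=S$. We identify a function $g$ on $X_r$ with the tuple $(g_0,\dots,g_{d_r-1})$ of functions $g_a(y)=g(a,y)$ on $X_{r+1}$, so that $\|g\|=\max_a\|g_a\|$. Then
\begin{equation}\label{eq:block}
S_r=(1-p_r)I+p_rR_r,
\qquad\text{where}\quad
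R_r(g_0,\dots,g_{d_r-1}):=(g_1,\dots,g_{d_r-1},\,S_{r+1}g_0).
\end{equation}
It is enough to check this for $r=1$. Let $x=(a,y)$. The term $s=0$ in \eqref{eq:S} is $(1-p_1)g(x)$. If $a<d_1-1$, the only other term is $p_1g_{a+1}(y)$. If $a=d_1-1$, then $s_x=s_y+1$, $x+1=(0,y+1)$ and $T_{s+1}x=(0,T_sy)$, so the other terms add up to $p_1(S_2g_0)(y)$.

By \eqref{eq:block} and induction on $k$, every $S_r$ preserves the space of functions that depend only on the first $k$ digits. The union of these spaces is dense in $\CC(X_r)$. Therefore $S_r$ is an operator of norm $1$ on $\CC(X_r)$, and we regard it as such from now on.

\medskip

For a bounded operator $A$, we write $\sigma(A)$ for its spectrum, $\sigma_{pt}(A)$ for its set of eigenvalues, and $\sigma_{ap}(A)$ for the set of $\lambda$ with $\inf_{\|g\|=1}\|(A-\lambda)g\|=0$. The set $\sigma_{ap}(A)$ is closed, and $\sigma_{pt}(A)\subseteq\sigma_{ap}(A)\subseteq\sigma(A)$.

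\section{Proof of the main result}\label{sec:proof}

Section~\ref{sec:uncond} proves the following proposition, which does not depend on the value of $\prod p_r$. Section~\ref{sec:cond} then treats the two cases of the theorem.

\begin{proposition}\label{prop:uncond}
For all sequences $\overline d$ and $\overline p$ as in \eqref{eq:data}:
\begin{enumerate}
\item[\rm(a)] $\partial\E=\overline\Lambda$;
\item[\rm(b)] $\sigma_{pt}(S)=\Lambda$;
\item[\rm(c)] $\partial\E\subseteq\sigma_{ap}(S)\subseteq\sigma(S)\subseteq\E$.
\end{enumerate}
\end{proposition}

Given $\lambda\in\C$, put $z_0=\lambda$ and, for $r\ge1$,
\begin{equation}\label{eq:orbit}
\iota_r=\iota_r(\lambda):=\frac{z_{r-1}-(1-p_r)}{p_r},
\qquad
z_r:=\iota_r^{d_r}=\tilde f_r(\lambda).
\end{equation}
If $|z_{r-1}|>1$, then $|\iota_r|\ge1+(|z_{r-1}|-1)/p_r\ge|z_{r-1}|$, and so $|z_r|\ge|z_{r-1}|^2$. Consequently,
\begin{equation}\label{eq:escape}
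\lambda\in\E\ \Longrightarrow\ |z_r|\le1\text{ and }|\iota_r|\le1\text{ for all }r,
\qquad\quad
\lambda\notin\E\ \Longrightarrow\ |\iota_r|\to\infty.
\end{equation}
In particular, $\E=\bigcap_r\{|\tilde f_r|\le1\}$ is closed.

\subsection{Proof of Proposition \ref{prop:uncond}}\label{sec:uncond}

\begin{lemma}\label{lem:expand}
If $|z_r|\to1$, then $\lambda\in\partial\E$.
\end{lemma}

\begin{proof}
The orbit is bounded, so $\lambda\in\E$. Choose $N\ge1$ such that $|z_r|\ge3/4$ for all $r>N$. For these $r$, since $|\iota_r|\le1$,
\[
|f_r'(z_{r-1})|=\frac{d_r}{p_r}\,|\iota_r|^{d_r-1}\ge2|z_r|\ge\frac32 .
\]
By the chain rule, $F_n:=f_{N+n}\circ\cdots\circ f_{N+1}$ satisfies $|F_n'(z_N)|\ge(3/2)^n$.

Suppose that $\lambda$ is an interior point of $\E$. As $\tilde f_N$ is an open map, $\tilde f_N(\E)$ contains a disc with centre $z_N$ and some radius $\rho>0$. On this disc $|F_n|\le1$, by \eqref{eq:escape}. Cauchy's estimate gives $|F_n'(z_N)|\le1/\rho$ for all $n$, a contradiction.
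\end{proof}

We use Montel's theorem in the following form \cite[Chapter XII, \S4]{Conway}: \emph{every sequence of holomorphic maps from an open disc to $\C\setminus\{0,1\}$ has a subsequence that converges locally uniformly, either to a holomorphic function or to $\infty$.}

\begin{proof}[Proof of {\rm(a)}]
If $\lambda\in\Lambda$, then $z_r=1$ for all large $r$, so $\lambda\in\partial\E$ by Lemma~\ref{lem:expand}. Hence $\overline\Lambda\subseteq\partial\E$.

Conversely, let $\lambda\in\partial\E$, and suppose that an open disc $D$ centred at $\lambda$ misses $\Lambda$. The $d_r$-th roots of unity add up to $0$, so one of them, say $\omega_r$, has $\operatorname{Re}\omega_r\le0$. Thus $1\le|\omega_r-1|\le2$. The polynomials
\[
\varphi_r(w):=\frac{\iota_r(w)-1}{\omega_r-1}
\]
omit $0$ and $1$ on $D$, because either value would give $\tilde f_r(w)=\iota_r(w)^{d_r}=1$. By \eqref{eq:escape}, $|\varphi_r(\lambda)|\le2$ for all $r$, while $\varphi_r(w)\to\infty$ on the non-empty set $D\setminus\E$. This contradicts Montel's theorem.
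\end{proof}

We now turn to the operator. For fixed $\lambda$, define $L_r:\CC(X_{r+1})\to\CC(X_r)$ by
\[
L_ru:=(u,\ \iota_ru,\ \dots,\ \iota_r^{d_r-1}u).
\]

\begin{lemma}\label{lem:step}
For every $\lambda\in\C$ and $r\ge1$:
\begin{enumerate}
\item[\rm(i)] if $\lambda\in\sigma(S)$, then $z_r\in\sigma(S_{r+1})$;
\item[\rm(ii)] $\|(S_r-z_{r-1})L_ru\|=p_r\|(S_{r+1}-z_r)u\|$ for all $u\in\CC(X_{r+1})$;
\item[\rm(iii)] if $S_rg=z_{r-1}g$, then $g=L_rg_0$ and $S_{r+1}g_0=z_rg_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:block}, the operator $f_r(S_r)=R_r^{d_r}$ applies $S_{r+1}$ to each component of $g$, so its spectrum is $\sigma(S_{r+1})$. The spectral mapping theorem for polynomials gives $f_r(\sigma(S_r))=\sigma(S_{r+1})$, and (i) follows by induction.

Next, \eqref{eq:block} and \eqref{eq:orbit} give $S_r-z_{r-1}=p_r(R_r-\iota_r)$, that is,
\[
(S_r-z_{r-1})g=p_r\bigl(g_1-\iota_rg_0,\ \dots,\ g_{d_r-1}-\iota_rg_{d_r-2},\ S_{r+1}g_0-\iota_rg_{d_r-1}\bigr).
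\]
The first $d_r-1$ components vanish exactly when $g=L_rg_0$, and the last one is then $p_r(S_{r+1}-z_r)g_0$. This proves (ii) and (iii).
\end{proof}

For $t\ge1$ let $v_t:=L_1\cdots L_t\one$. Explicitly, $v_t(a_1,a_2,\dots)=\prod_{r\le t}\iota_r^{a_r}$, with $0^0=1$. Applying (ii) $t$ times and using $S_{t+1}\one=\one$, we obtain
\begin{equation}\label{eq:vt}
\|(S-\lambda)v_t\|=\pi_t\,|1-z_t|,
\qquad
\|v_t\|\ge v_t(0)=1.
\end{equation}

\begin{proof}[Proof of {\rm(b)}]
If $z_t=1$, then $v_t$ is an eigenfunction by \eqref{eq:vt}. Hence $\Lambda\subseteq\sigma_{pt}(S)$.

Conversely, let $Sg=\lambda g$ with $g\ne0$. Iterating (iii) shows that, for every $t$,
\[
g(a_1,\dots,a_t,0,0,\dots)=g(0)\prod_{r\le t}\iota_r^{a_r}.
\]
Such points are dense, so $g(0)\neq0$, and we may assume that $g(0)=1$. For $0\le a<d_r$, the number $\iota_r^a$ is then a value of $g$ at a point whose first $r-1$ digits vanish. Continuity of $g$ at $0$ gives
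\[
\max_{0\le a<d_r}|\iota_r^a-1|\longrightarrow0 .
\]
In particular $\iota_r\to1$. Also, for large $r$ every term of $1+\iota_r+\dots+\iota_r^{d_r-1}$ has positive real part, so this sum has modulus at least $1$. For such $r$, \eqref{eq:orbit} yields
\[
|\iota_{r+1}-1|=\frac{|\iota_r^{d_r}-1|}{p_{r+1}}\ge|\iota_r-1|.
\]
Thus the sequence $|\iota_r-1|$ is eventually non-decreasing and tends to $0$, so it is eventually $0$. Hence $z_r=1$ for large $r$, and $\lambda\in\Lambda$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Since $\sigma_{ap}(S)$ is closed and contains $\Lambda$, it contains $\partial\E$ by (a). If $\lambda\in\sigma(S)$, then (i) gives $|z_r|\le\|S_{r+1}\|=1$ for all $r$, so $\lambda\in\E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:cond}

By Proposition~\ref{prop:uncond}, only one inclusion remains to be proved in each case.

\begin{proof}[Case $\prod p_r=0$]
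We show that $\E\subseteq\sigma_{ap}(S)$. If $\lambda\in\E$, then $|z_t|\le1$, and \eqref{eq:vt} gives $\|(S-\lambda)v_t\|\le2\pi_t\to0$ with $\|v_t\|\ge1$.
\end{proof}

\begin{proof}[Case $\prod p_r>0$]
We show that $\sigma(S)\subseteq\partial\E$. The tails $P_r:=\prod_{s>r}p_s$ tend to $1$. Let $U$ be the invertible isometry $(Ug)(x)=g(x+1)$ of $\CC(X_{r+1})$. In formula \eqref{eq:S} for $S_{r+1}$, the coefficient of $g(x+1)$ is at least $P_r$. So $S_{r+1}-P_rU$ has non-negative coefficients with sum $1-P_r$, and its norm is at most $1-P_r$. For $|z|<2P_r-1$ it follows that
\[
\|(S_{r+1}-z)-P_rU\|\le1-P_r+|z|<P_r=\|(P_rU)^{-1}\|^{-1},
\]
so $S_{r+1}-z$ is invertible by the Neumann series. By Lemma~\ref{lem:step}(i), every $\lambda\in\sigma(S)$ therefore satisfies
\begin{equation}\label{eq:annulus}
2P_r-1\le|z_r|\le1\qquad\text{for all }r\ge1.
\end{equation}
Thus $|z_r|\to1$, and $\lambda\in\partial\E$ by Lemma~\ref{lem:expand}.
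\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
In \cite[Corollary 1.2]{CMTV}, the spectrum is used to show, under extra hypotheses, that $S$ is not supercyclic or that certain multiples of $S$ are not hypercyclic. The hypotheses can be dropped. Ansari and Bourdon \cite{AB} proved that if a supercyclic operator $A$ on an infinite-dimensional Banach space satisfies $\sup_n\|A^n\|<\infty$, then $A^ng\to0$ for every $g$. Since $\|S\|=1$ and $S\one=\one$, the operator $S$ is never supercyclic, and hence no multiple of it is hypercyclic. This answers a question in \cite[Remark 3.1]{CMTV}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AB}
S. I. Ansari and P. S. Bourdon,
\emph{Some properties of cyclic operators},
Acta Sci. Math. (Szeged) \textbf{63} (1997), 195--207.

\bibitem{CMTV}
D. Caprio, A. Messaoudi, I. Tsokanos and G. Valle,
\emph{On stochastic adding machines and non-autonomous Julia sets},
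arXiv:2506.05703 (2025).

\bibitem{Conway}
J. B. Conway,
\emph{Functions of One Complex Variable I},
2nd ed., Springer, 1978.

\bibitem{AM}
E. H. El Abdalaoui and A. Messaoudi,
\emph{On the spectrum of stochastic perturbations of the shift and Julia sets},
Fund. Math. \textbf{218} (2012); arXiv:1109.6899.

\bibitem{KT}
P. R. Killeen and T. J. Taylor,
\emph{A stochastic adding machine and complex dynamics},
Nonlinearity \textbf{13} (2000), 1889--1903.

\bibitem{MSV}
A. Messaoudi, O. Sester and G. Valle,
\emph{Spectrum of stochastic adding machines and fibered Julia sets},
Stoch. Dyn. \textbf{13} (2013); arXiv:1304.2874.

\bibitem{MV}
A. Messaoudi and G. Valle,
\emph{Spectra of stochastic adding machines based on Cantor systems of numeration},
arXiv:1307.6876. See also \emph{Generalized adding machines and Julia sets},
C. R. Math. Acad. Sci. Paris \textbf{354} (2016), 1096--1100.

\bibitem{Milnor}
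J. Milnor,
\emph{Dynamics in One Complex Variable},
3rd ed., Princeton University Press, 2006.

\end{thebibliography}

\end{document}
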